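\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsubsection]{Main Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\Bun}{\on{Bun}}\nc{\LS}{\on{LS}}\nc{\QCoh}{\on{QCoh}}\nc{\IndCoh}{\on{IndCoh}}
\nc{\Dmod}{\on{D-mod}}\nc{\Eis}{\on{Eis}}\nc{\CT}{\on{CT}}\nc{\Hom}{\on{Hom}}
\nc{\Rep}{\on{Rep}}\nc{\Sph}{\on{Sph}}\nc{\Loc}{\on{Loc}}\nc{\coeff}{\on{coeff}}
\nc{\IC}{\on{IC}}\nc{\Gr}{\on{Gr}}\nc{\at}{\on{at}}\nc{\id}{\on{id}}
\nc{\Ran}{{\on{Ran}}}\nc{\Nilp}{{\on{Nilp}}}\nc{\spec}{{\on{spec}}}
\nc{\red}{{\on{red}}}\nc{\cusp}{{\on{cusp}}}\nc{\dR}{{\on{dR}}}
\nc{\BL}{{\mathbb L}}\nc{\Lc}{{\mathbb L}^{\on{c}}_G}
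\nc{\bD}{{\mathbf D}}\nc{\bI}{{\mathbf I}}\nc{\bu}{{\mathbf u}}
\nc{\CA}{{\mathcal A}}\nc{\CB}{{\mathcal B}}\nc{\CC}{{\mathcal C}}\nc{\CE}{{\mathcal E}}
\nc{\CF}{{\mathcal F}}\nc{\CG}{{\mathcal G}}\nc{\CK}{{\mathcal K}}\nc{\CL}{{\mathcal L}}
\nc{\CN}{{\mathcal N}}\nc{\CO}{{\mathcal O}}\nc{\CR}{{\mathcal R}}\nc{\CV}{{\mathcal V}}
\nc{\CW}{{\mathcal W}}\nc{\CY}{{\mathcal Y}}
\nc{\cG}{{\check G}}\nc{\cM}{{\check M}}\nc{\cP}{{\check P}}\nc{\cQ}{{\check Q}}
\nc{\cN}{{\check N}}\nc{\cg}{{\check{\mathfrak g}}}
\nc{\cal}{{\check\alpha}}\nc{\com}{{\check\omega}}
\nc{\sH}{{\mathsf H}}\nc{\ol}{\overline}

\begin{document}

\title[The Langlands functor on the Eisenstein part]{A short proof that the Langlands functor\\
is an equivalence on the Eisenstein part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Campbell, Chen, Gaitsgory and Raskin that the Langlands functor
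identifies the Eisenstein-generated subcategories of its two sides. An Atiyah class computation and
the Harder--Narasimhan stratification take the place of Kac--Moody representations and opers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{What is proved here?}

\sssec{}

Let $X$ be a smooth projective curve and $G$ a connected reductive group, over a field of
characteristic $0$. Gaitsgory and Raskin \cite{GLC1} constructed the Langlands functor
$$\BL_G:\bD_G:=\Dmod_{\frac12}(\Bun_G)\longrightarrow \bI_G:=\IndCoh_\Nilp(\LS_\cG).$$
Let $\bD_{G,\Eis}\subset\bD_G$ be the subcategory generated by Eisenstein series from proper parabolics.
Let $\bI_{G,\red}\subset \bI_G$ consist of the objects supported on the locus $\LS_\cG^\red$ of reducible
local systems. The following is the main result of \cite{GLC3} (Theorem 17.1.2 there).

\begin{mainthm}\label{t:main}
Suppose that $\BL_M$ is an equivalence for the Levi quotient $M$ of every proper parabolic of $G$.
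Then $\BL_G$ has a left adjoint $\BL_G^L$, and the two functors restrict to mutually inverse equivalences
$$\BL_G:\bD_{G,\Eis}\rightleftarrows \bI_{G,\red}:\BL_G^L.$$
\end{mainthm}

\sssec{}

The proof in \cite{GLC3} first shows that $\BL_G$ commutes with constant terms. It relies on Kac--Moody
localization, Wakimoto modules and Miura opers, a factorizable semi-infinite Satake equivalence, and
miraculous duality. Our argument involves none of these constructions and quotes no result of
\cite{GLC3}. The compatibility with constant terms appears at the end, as Corollary \ref{c:CT}.

\sssec{}

We share with \cite{GLC3} the basic properties of $\BL_G$ from \cite{GLC1,GLC2}, including the spectral action,
and the results of F\ae rgeman and Hayash \cite{FH} on Eisenstein series. We add three inputs:

\begin{itemize}
\item The non-vanishing of Whittaker coefficients \cite{FR};
\item The finiteness properties of D-modules with nilpotent singular support \cite{AGKRRV};
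\item The decomposition theorem for semisimple holonomic D-modules \cite{Mo}.
\end{itemize}

These are substantial theorems. They all predate \cite{GLC3}, and none of them concerns the interaction of
$\BL_G$ with parabolic subgroups.

\ssec{The logic of the proof}

Let $\CW\in\bD_G$ be the vacuum Poincar\'e object and $\CA\in\QCoh(\LS_\cG)$ its image under $\BL_G$.
As in \cite{GLC3}, the task is to show that the unit $\CO\to\CA$ is invertible along $\LS^\red_\cG$.
Once $\BL_G$ is known to commute with Eisenstein series, this takes three steps.

\sssec{}

The Atiyah class on $\LS_\cG$ comes from a morphism in the derived Satake category over $X$. It therefore
lifts to $\bD_G$, and the lift vanishes on $\CW$ by adjunction. Consequently, a torus of automorphisms of a local
system acts trivially on the fiber of $\CA$.

\sssec{}

Cuspidal objects are detected by a single perfect complex on $\LS_\cG$, and a perfect complex has only finitely
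many weights at a given point. Together with the first step, this keeps cuspidal objects away from
semisimple reducible local systems. The decomposition theorem rules out the non-semisimple ones.

\sssec{}

It follows that the image under $\BL_G$ of a bounded part of $\Bun_G$ has no maps to spectral Eisenstein
series of large degree. Outside of that bounded part, $\Bun_G$ is made of Harder--Narasimhan strata, on which
Eisenstein functors are explicit. We apply this to a large Hecke translate of $\CW$. Its term of top degree
shows that $\CO\to \CA$ is an isomorphism over $\LS_\cM$.

\ssec{Contents}

Sect.~\ref{s:rec} collects background. Sect.~\ref{s:Eis} treats Eisenstein series.
The three steps occupy Sects.~\ref{s:at}, \ref{s:cusp} and \ref{s:deep}--\ref{s:end}.
The hypothesis on Levi subgroups is needed only from Sect.~\ref{s:deep} on.

\ssec{Conventions and notation}

After extending scalars, we take the ground field $k$ to be algebraically closed. Categories are
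cocomplete DG categories, $\Hom$ denotes the complex of morphisms, and ``generated'' refers to colimits and
shifts. A \emph{thick} subcategory is one closed under shifts, cones and retracts. The gerbe defining the
half-twist is trivializable, and we suppress it.

Parabolics are standard. For a maximal parabolic $P$, we write $\alpha_P$, $\cal_P$ and $\com_P$ for the
corresponding simple coroot, simple root and fundamental weight of $G$; the last one is taken in the rational
span of the roots. The functor $\Eis_P:\bD_M\to\bD_G$ is $*$-pull and $!$-push through $\Bun_P$, shifted by the
relative dimension of $\Bun_P$ over $\Bun_M$. Its right adjoint $\CT_P$ is continuous \cite{DG3}.
On the spectral side we have the maps
$$\LS_\cG\overset{p}\longleftarrow\LS_\cP\overset{q}\longrightarrow\LS_\cM,$$
the section $s$ of $q$, and the adjoint functors $\Eis^\spec_P=p_*q^*$ and $\CT_P^\spec=q_*p^!$.

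\ssec{Sources of the ideas}

The reduction to the algebra $\CA$, and its restriction to $\LS_\cM$, are taken from \cite{GLC3}. So is the
technique of estimating central weights on Bruhat cells, which we use in Lemma \ref{l:Bruhat}.
Theorem \ref{t:Eis}(a) is \cite[Theorem 14.2.2]{GLC3}. We derive it anew from \cite{FH}, by a Zastava
computation of the kind found in \cite{Ra,Lin,Ta,GLC3}.

That Hecke modifications of local systems generate the differential operators on $\LS_\cG$ is a theorem of
Rozenblyum \cite{Ro}, of which we need only the first-order part. The idea that they endow $\bD_G$ with a
connection over $\LS_\cG$ is found in the work of Beraldo \cite{Be}. A connection on $\CA$ over the irreducible
locus is constructed in \cite{GLC4}, by means of opers and of Theorem \ref{t:main}.

The truncations of $\Bun_G$ are those of Drinfeld and Gaitsgory \cite{DG2}. For spectral counterparts of the
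Harder--Narasimhan stratification in the local theory, see \cite{BK}.

\section{Recollections}\label{s:rec}

This section records what we need about $\BL_G$, about $\LS_\cG$, and about unstable bundles.

\ssec{The Langlands functor}

\sssec{}\label{sss:L}

Let $\Xi:\QCoh(\LS_\cG)\rightleftarrows\bI_G:\Psi$ be the usual adjunction, and put $\Lc:=\Psi\circ\BL_G$.
The functor $\Xi$ is fully faithful, and $\Psi$ is fully faithful on objects bounded below.
We use the following from \cite[Sect.~1]{GLC1}.

The Hecke action on $\bD_G$ factors through $\Loc:\Rep(\cG)_\Ran\to\QCoh(\LS_\cG)$. We denote the resulting
action by $\star$. Sheaves on which $Z_\cG$ acts trivially preserve each component of $\Bun_G$.
The functor $\BL_G$ is $\QCoh(\LS_\cG)$-linear, it takes compact objects to objects bounded below, and
$$\Gamma(\LS_\cG,\Lc(-))\simeq\coeff_G\simeq\Hom(\CW,-).$$
Here $\coeff_G$ is the first Whittaker coefficient, and $\CW$ is a compact object on the neutral component.
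Thus $\Lc$ has the left adjoint $\CK\mapsto\CK\star\CW$, and $\Lc(\CK\star\CW)=\CK\otimes\CA$ for $\CA:=\Lc(\CW)$.

\sssec{}\label{sss:Sat}

By \cite[Corollary 18.3.10]{GLC2}, the functor $\BL_G\otimes\id$ intertwines the actions of the derived Satake
category $\Sph_{G,X}\simeq\Sph^\spec_{\cG,X}$ on $\bD_G\otimes\Dmod(X)$ and on $\bI_G\otimes\Dmod(X)$.
In particular, $\BL_G$ preserves tempered objects \cite[Sect.~18.4]{GLC2}, so that
\begin{equation}\label{e:temp}
\BL_G(\CK\star\CW)\simeq\Xi(\CK\otimes\CA).
\end{equation}

\sssec{}\label{sss:FR}

Let $\bu:\bD_{G,\on{temp}}\rightleftarrows\bD_G:\bu^R$ be the embedding of the tempered subcategory and its right
adjoint. The objects $\CK\star\CW$ are tempered. Let $\bD_{G,\cusp}$ be the right orthogonal of $\bD_{G,\Eis}$. Then:

\begin{itemize}
\item[(a)] $\Lc$ is conservative on $\bD_{G,\cusp}$ \cite[Theorem A]{FR};
\item[(b)] If $\Lc(\CF)=0$, then $\bu^R(\CF)=0$ \cite[Theorem B]{FR};
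\item[(c)] $\bu^R$ is fully faithful on compact objects \cite[Proposition 5.2.3]{GLC1}.
\end{itemize}

\ssec{The spectral side}

\sssec{}\label{sss:AG}

The following facts are from \cite{AG}; see especially Sect.~13 there. The stack $\LS_\cG$ is quasi-compact and
quasi-smooth, with affine diagonal. The quasi-coherent sheaves supported on a given closed subset are compactly
generated by perfect complexes. The functors $\Eis_P^\spec$ and $\CT^\spec_P$ preserve nilpotent singular support,
and $\Eis^\spec_P$ preserves compactness. The images of $\Eis^\spec_P$ for proper $P$ generate $\bI_{G,\red}$.
Together with the image of $\Xi$, they generate $\bI_G$.

We fix a perfect complex $\CN$ whose support is exactly $\LS_\cG^\red$. Let $\jmath$ be the embedding of the
complementary open substack. An object of a $\QCoh(\LS_\cG)$-module category is \emph{supported on
$\LS_\cG^\red$} if $\jmath_*\CO$ kills it.

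\sssec{Degrees}

Let $\gamma$ be a rational character of $M$, that is, a rational central cocharacter of $\cM$.
The \emph{$\gamma$-degree} of an $M$-bundle of degree $\nu$ is $\langle\nu,\gamma\rangle$. This grades $\bD_M$.
Sheaves on $\LS_\cM$ are graded by \emph{minus} the weight with which $\gamma$ acts through the automorphisms
of local systems. With this sign, $\star$ adds degrees and $\BL_M$ preserves them \cite[Sect.~1.5]{GLC1}.
When $P$ is maximal, ``degree'' means $\com_P$-degree.

\sssec{}\label{sss:bar}

Let $\sH$ be an extension of $\cM$ by a unipotent group, on whose Lie algebra $\gamma$ has non-negative weights.
The fibers of $\LS_\sH\to\LS_\cM$ are quotients of affine schemes by unipotent groups. So direct image along this
map is conservative, and $\QCoh(\LS_\sH)$ is the category of modules over the direct image $\CR$ of $\CO$.

The algebra $\CR$ lives in $\gamma$-degrees $\geq0$. If the weights of $\gamma$ are all positive, its part of
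degree $0$ is $\CO$. By the bar resolution, an $\CR$-module living in degrees $\geq n$ is a colimit of free
modules on objects of degree $\geq n$.

\ssec{Unstable bundles}

\sssec{}\label{sss:HN}

For a dominant rational coweight $\lambda$, let $\Bun_G^{\leq\lambda}$ be the quasi-compact open substack of bundles
whose Harder--Narasimhan type is $\leq\lambda$. Put $c_0:=\max(0,2g-2)$, where $g$ is the genus of $X$.
We use the following from \cite[Sects.~7--9]{DG2}, for $G$ and for its Levi subgroups.

\begin{itemize}
\item[(a)] Suppose that a $G$-bundle of type $\mu$ has a reduction to $P$. Then the degree and the type of the
induced $M$-bundle are both $\leq\mu$.

\item[(b)] If $\lambda$ is at least $c_0$ on every simple root, then $!$-extension from $\Bun_G^{\leq\lambda}$ is
defined on all D-modules. We denote its image by $\bD_G^{\leq\lambda}$. Every compact object of $\bD_G$ is a finite
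sum of objects of such subcategories.

\item[(c)] Let $P$ be maximal, with $\langle\lambda,\cal_P\rangle>c_0$. The preimage of $\Bun_M^{\leq\lambda}$ in $\Bun_P$ is a
unipotent gerbe over $\Bun_M^{\leq\lambda}$. It maps isomorphically onto the closed substack of $\Bun_G^{\leq\lambda}$
where the type $\mu$ satisfies $\langle\mu,\com_P\rangle=\langle\lambda,\com_P\rangle$.
\end{itemize}

\sssec{}

Fix an integer $m>0$ such that every $m\com_P$ is integral on all coweights and on all Harder--Narasimhan types.
Call $\lambda$ \emph{admissible} if $m\lambda$ is in the coroot lattice and $\langle\lambda,\cal_P\rangle\geq c_0$ for all $P$.
Say that such a $\lambda$ can be \emph{lowered at $P$} if $\langle\lambda,\cal_P\rangle\geq c_0+2$.
In this case $\lambda-\alpha_P/m$ is admissible as well.

\begin{lem}\label{l:peel}
Let $\lambda$ be admissible, let $P$ be maximal, and let $n=\langle\lambda,\com_P\rangle$.

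\noindent{\em(a)} If $\CG\in\bD_G^{\leq\lambda}$ and $\CF\in\bD_M$ has degree $>n$, then $\Hom(\CG,\Eis_P\CF)=0$.

\noindent Suppose moreover that $\lambda$ can be lowered at $P$.

\noindent{\em(b)} Let $\CF_1\in\bD_M^{\leq\lambda}$. Then $\Eis_P\CF_1\in\bD_G^{\leq\lambda}$, and for $\CF$ of degree $\geq n$ the map
$\Hom(\CF_1,\CF)\to\Hom(\Eis_P\CF_1,\Eis_P\CF)$ is an isomorphism.

\noindent{\em(c)} Every $\CG\in\bD_G^{\leq\lambda}$ sits in a triangle $\CG'\to\CG\to\Eis_P\CF_1$ with
$\CG'\in\bD_G^{\leq\lambda-\alpha_P/m}$ and $\CF_1\in\bD_M^{\leq\lambda}$.
\end{lem}

\begin{proof}
By \ref{sss:HN}(a), a $P$-bundle of degree $\geq n$ that lies over $\Bun_G^{\leq\lambda}$ has degree exactly $n$ and lies over
$\Bun_M^{\leq\lambda}$. This gives (a).

Combined with \ref{sss:HN}(c), it also computes the restriction of $\Eis_P\CF$ to $\Bun_G^{\leq\lambda}$, for $\CF$ of degree $\geq n$.
One restricts $\CF$ to $\Bun_M^{\leq\lambda}$, pulls it back to a unipotent gerbe (an equivalence), and pushes it forward along a
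closed embedding. The complement of this closed substack is $\Bun_G^{\leq\lambda-\alpha_P/m}$.

Finally, the restriction of $\CT_P(\CG)$ to $\Bun_M^{\leq\lambda}$ depends only on the restriction of $\CG$ to $\Bun_G^{\leq\lambda}$.
By adjunction, $\Eis_P$ takes $\bD_M^{\leq\lambda}$ to $\bD_G^{\leq\lambda}$. Points (b) and (c) follow.
\end{proof}

\begin{lem}\label{l:one}
For a quasi-compact locally closed substack $U\subset\Bun_G$, the category $\Dmod(U)$ is generated by one compact object.
\end{lem}

\begin{proof}
The category is compactly generated \cite{DG1}. If the assertion holds for an open substack and for its complement, then it
holds for $U$. Indeed, the generator on the open substack lies in the thick subcategory generated by the restrictions of
finitely many compact objects; add to these the direct image of the generator on the complement.

By Noetherian induction, we may therefore shrink $U$. So we may assume that $U$ has a finite \'etale cover which is a unipotent gerbe
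over $S\times\on{pt}/H$, with $S$ smooth affine and $H$ connected \cite[Sect.~10.3]{DG1}. On this cover, take the product of $D_S$ with the
$!$-direct image of $k$ along $\on{pt}\to\on{pt}/H$. It is a compact generator, and hence so is its direct image to $U$.
\end{proof}

\sssec{}\label{sss:C0}

Let $\lambda_0$ be the admissible coweight equal to $c_0+2$ on every simple root. Fix a compact generator $\CC_0$ of $\bD_G^{\leq\lambda_0}$.

An admissible coweight can be lowered only finitely many times in succession, and one that cannot be lowered is $\leq\lambda_0$.
Hence, by Lemma \ref{l:peel}(c), for admissible $\lambda$ the category $\bD_G^{\leq\lambda}$ lies in the subcategory generated by
\begin{equation}\label{e:gen}
\CC_0\quad\text{and}\quad\Eis_Q(\bD_{M'}^{\leq\lambda'}).
\end{equation}
Here $Q$ runs over maximal parabolics, $M'$ is the Levi quotient of $Q$, and $\lambda'\leq\lambda$ runs over the admissible
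coweights that can be lowered at $Q$.

\section{Compatibility with Eisenstein series}\label{s:Eis}

\ssec{Statement of the result}

\begin{thm}\label{t:Eis}
{\em(a)} For every parabolic $P$ we have $\BL_G\circ\Eis_P\simeq\Eis_P^\spec\circ\BL'_M$, where $\BL'_M$ is the precomposition of $\BL_M$
with a cohomological shift and the translation by a fixed $Z_M$-bundle.

\noindent{\em(b)} The subcategory $\bD_{G,\Eis}$ is stable under $\star$, and its objects are supported on $\LS^\red_\cG$.
\end{thm}

\sssec{}\label{sss:FH}

Let $\Eis_{!*}$ be the compactified Eisenstein functor, whose kernel is the IC sheaf of Drinfeld's compactification
$\widetilde\Bun_P$. Put $\CY:=\LS_\cM\times\LS_\cG$. Then $\QCoh(\CY)$ acts on the category of functors $\bD_M\to\bD_G$.

A commutative algebra $B$ in $\Rep(\cM\times\cG)$ has a factorization homology $\int B:=\Loc(B_\Ran)$, which is a commutative algebra in
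$\QCoh(\CY)$. We write $\CO(-)$ for derived global functions. We use two results of \cite{FH}.

\begin{itemize}
\item[(a)] The functor $\Eis_P$ is a module over $\int\CO(\cN_P\backslash\cG)$, and its base change to $\int\CO(\cG)$ is $\Eis_{!*}$.
These are the enhanced Drinfeld--Pl\"ucker structure and the Koszul duality of \cite[Sects.~1.4--1.5]{FH}. The latter is phrased there in terms
of the Chevalley complex $\Omega$ of $\cN_P$; note that $\CO(\cG)=\CO(\cN_P\backslash\cG)\otimes_\Omega k$.

\item[(b)] The pullback of the IC sheaf of $\widetilde\Bun_P$ to the affine Grassmannian is the semi-infinite IC sheaf, up to a shift.
The Jacquet functor that it defines between the Whittaker categories of $\Gr_G$ and $\Gr_M$ corresponds to restriction from $\cG$ to $\cM$
\cite[Sects.~1.3 and 1.5]{FH}. In particular, it sends the vacuum object to the vacuum object.
\end{itemize}

\sssec{}

We deduce the theorem from the next two lemmas. Let $\CR=q_*\CO$, so that
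$$\CR\text{-mod}(\bD_M)=\bD_M\underset{\QCoh(\LS_\cM)}\otimes\QCoh(\LS_\cP).$$

\begin{lem}\label{l:E}
There is a $\QCoh(\LS_\cG)$-linear functor $E:\CR\text{\rm -mod}(\bD_M)\to\bD_G$ such that $E(\CR\star\CF)\simeq\Eis_P\CF$, and such that
$E(\CF)\simeq\Eis_{!*}\CF$ when $\CR$ acts on $\CF$ through the augmentation.
\end{lem}

\begin{lem}\label{l:coeff}
The functor $\coeff_G\circ\Eis_{!*}$ is the precomposition of $\coeff_M$ with a cohomological shift and the translation by a fixed $Z_M$-bundle.
\end{lem}

\ssec{Proof of Theorem \ref{t:Eis}}

\sssec{}

The source of $E$ is generated by free modules, and $\jmath_*\CO$ kills it when $P\neq G$. This proves (b).

\sssec{}

Define $\BL'_M$ using the shift and the translation of Lemma \ref{l:coeff}. Grade $\bD_M$ by a character of $M$ that is positive on the roots of $\cN_P$.
The functional $\coeff_G\circ\Eis_{!*}=\Gamma\circ\Psi\circ\BL_M'$ vanishes in all degrees but one, say $d_0$.

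Let $\CF=\bigoplus\CF_d$ be an $\CR$-module. It is the colimit of its submodules $\CF_{\geq d}$. Put $\kappa:=\coeff_G\circ E$.
The functor $\coeff_G$ sees only a quasi-compact part of $\Bun_G$, so by \ref{sss:HN}(a) it kills Eisenstein series of large degree.
By \ref{sss:bar}, we get $\kappa(\CF_{\geq d})=0$ for $d\gg0$.

On the subquotient $\CF_d$, the algebra $\CR$ acts through the augmentation. So $\kappa(\CF_d)=0$ for $d\neq d_0$. It follows that the maps
$$\kappa(\CF)\leftarrow\kappa(\CF_{\geq d_0})\to\kappa(\CF_{d_0})=\Gamma(\LS_\cM,\Psi\BL'_M\CF)$$
are isomorphisms.

\sssec{}

Thus the functors $\Lc\circ E$ and $p_*\circ(\Psi\BL'_M\otimes\id)$ have the same global sections. Both are $\QCoh(\LS_\cG)$-linear, and
$\QCoh(\LS_\cG)$ is rigid, so they are isomorphic. On free modules, this gives the isomorphism of (a) after applying $\Psi$.
Both sides of (a) take compact objects to objects bounded below, on which $\Psi$ is fully faithful. \qed

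\ssec{Proof of Lemma \ref{l:E}}

Let $B_\sigma$ be the pullback of $B$ to $\CY\times X_\dR$. Maps of commutative algebras $\int B\to\CB$ in $\QCoh(\CY)$ are the same as maps
$B_\sigma\to\CB\boxtimes\CO_{X_\dR}$; see \cite[Sect.~4.6]{BD}. So for an affine $\cM\times\cG$-variety $Z$, the relative spectrum of $\int\CO(Z)$ is
the stack $\CY_Z$ of maps $X_\dR\to Z/(\cM\times\cG)$. For $Z=\cG$, this stack is $\LS_\cM$.

Now let $Z$ be the affine closure of $\cN_P\backslash\cG$. A horizontal section that meets the invariant open subset $\cN_P\backslash\cG$ lies entirely in it.
So the preimage of this subset in $\CY_Z\times X$ is $\LS_\cP\times X$, where $\LS_\cP$ is open in $\CY_Z$.
A map $\CO(Z)_\sigma\to\CB\boxtimes\CO_{X_\dR}$ extends to the localization $\CO(\cN_P\backslash\cG)_\sigma$ in at most one way. It does so exactly when $\CB$,
as a sheaf on $\CY_Z$, is a direct image from $\LS_\cP$. Therefore
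$$\textstyle\int\CO(\cN_P\backslash\cG)\simeq(q\times p)_*\CO_{\LS_\cP}.$$
The map $q\times p$ is quasi-affine, so modules over this algebra are sheaves on $\LS_\cP$. The lemma is now a restatement of \ref{sss:FH}(a). \qed

\ssec{Proof of Lemma \ref{l:coeff}}

\sssec{}

Compute $\coeff_G$ using the unipotent radical $N$ of the opposite Borel subgroup, and put $N_M=N\cap M$. Let $\Bun_N^\omega$ be the
usual twisted form of $\Bun_N$, and let $\psi$ be the exponential D-module on it. By base change, $\coeff_G(\Eis_{!*}\CF)$ is, up to a shift, the
de Rham cohomology of the $!$-tensor product of $\psi$, $\IC$ and $\CF$ on
$$\Bun_N^\omega\underset{\Bun_G}\times\widetilde\Bun_P.$$
We work over one component of $\Bun_M$, and we stratify by the generic relative position $w\in W/W_M$ of the two reductions.

\sssec{}

The strata with $w\neq1$ contribute nothing. To see this, filter $\IC$ by its $!$-restrictions to the defect strata. Each defect stratum is the fiber product
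over $\Bun_M$ of $\Bun_P$ with a stack of modifications of $M$-bundles, and the restriction is pulled back from the latter \cite{BFGM}.
So it suffices to show that $\psi$ has zero direct image along $(\Bun_N^\omega\times_{\Bun_G}\Bun_P)_w\to\Bun_M$.

Cover the source by the open substacks on which the relative position at a given point $y\in X$ is $w$. On any finite intersection of these, we can reglue
bundles at one such $y$ by loops in $N\cap wN_Pw^{-1}$. This does not change the $M$-bundle. As $w\neq 1$, the group $N\cap wN_Pw^{-1}$ contains a simple root
subgroup of $N$. So $\psi$ transforms by a non-trivial character, and its direct image vanishes.

\sssec{}

On the stratum $w=1$, the two reductions fail to be transversal along an effective coroot-valued divisor $D$. Its degree $\theta$ is determined by the component of $\Bun_M$.

If $\theta=0$, the stratum is a translate of $\Bun_{N_M}^\omega$ by a $Z_M$-bundle, and it lies over $\Bun_P$. Its contribution is the functor in the statement.

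Let $\theta\neq0$. Away from $D$, transversality gives the $M$-bundle a twisted reduction to $N_M$. Hence the projection to $\Bun_M$ factors through the ind-algebraic stack
of triples: a divisor $D$, an $M$-bundle, and such a reduction on $X-D$. We claim that the direct image of $\psi\otimes^!\IC$ to this stack has zero $!$-fibers.

Since $X-D$ is affine, we can trivialize the $N_M$-bundle on it. The triple then yields a point $z$ of the affine Grassmannian of $M$ at the support of $D$.
By the Beauville--Laszlo theorem, the fiber over the triple is the intersection in $\Gr_G$ of the orbit of loops in $N$ through the origin with the $z$-translate of the closed
semi-infinite orbit for $N_P$. The cohomology of $\psi\otimes^!\IC$ on this intersection is, by definition, the $!$-fiber at $z$ of the Jacquet functor applied to the vacuum object.
As $\theta\neq0$, the point $z$ is not in the neutral component. So the fiber vanishes by \ref{sss:FH}(b). \qed

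\section{The Atiyah class}\label{s:at}

The goal of this section is to show that tori of automorphisms act trivially on the fibers of $\CA$ and of its cuspidal analog.

\ssec{Statement of the result}

\sssec{}

A perfect complex $\CK$ acts on $\bD_G$ with the two-sided adjoint $\CK^\vee$. So Theorem \ref{t:Eis}(b) implies that $\bD_{G,\cusp}$ is stable under $\star$,
and that the projection $\bD_G\to\bD_{G,\cusp}$ commutes with $\star$. Let $\CW_\cusp$ be the projection of $\CW$, and put $\CA_\cusp:=\Lc(\CW_\cusp)$.

\sssec{}

Let $T^*$ be the cotangent complex of $\LS_\cG$. The first-order jets of $\CK\in\QCoh(\LS_\cG)$ define its Atiyah class
$$\at_\CK:\CK\to T^*[1]\otimes\CK.$$
It is natural in $\CK$ and compatible with pullbacks, and $\at_\CO=0$. On $\on{pt}/\mathbb G_m$ we have $T^*[1]=\CO$, and the Atiyah class is multiplication by the weight, up to sign.

\begin{thm}\label{t:at}
The Atiyah classes of $\CA$ and $\CA_\cusp$ vanish. Consequently, a torus of automorphisms of a local system $\sigma$ acts trivially on the cohomology of their fibers at $\sigma$.
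\end{thm}

We deduce this from the following proposition.

\begin{prop}\label{p:at}
There is a natural transformation $a_\CF:\CF\to T^*[1]\star\CF$ on $\bD_G$ with $\Lc(a_\CF)=\at_{\Lc(\CF)}$.
\end{prop}

\sssec{Proof of Theorem \ref{t:at}}

Let $\CW'$ be either $\CW$ or $\CW_\cusp$. Put $\CA'=\Lc(\CW')$, and let $u:\CO\to\CA'$ be the unit.
By adjunction, $f\mapsto\Lc(f)\circ u$ is an isomorphism
$$\Hom(\CW',T^*[1]\star\CW')\to\Hom(\CO,T^*[1]\otimes\CA').$$
In the second case, this uses that $T^*[1]\star\CW_\cusp$ is cuspidal. The image of $a_{\CW'}$ is
$$\at_{\CA'}\circ u=(\id\otimes u)\circ\at_\CO=0.$$
Hence $a_{\CW'}=0$, and so $\at_{\CA'}=\Lc(a_{\CW'})=0$. For the last assertion, pull back along the maps $\on{pt}/\mathbb G_m\to\LS_\cG$ defined by $\sigma$ and the cocharacters of the torus. \qed

\ssec{Proof of Proposition \ref{p:at}}

\sssec{}

The category $\Sph^\spec_{\cG,X}$ consists of sheaves on the local spectral Hecke stack over $X_\dR$. Its unit section $\on{pt}/\cG\times X_\dR$ has conormal complex $\cg^*[1]$.
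The structure sheaf of the first infinitesimal neighborhood of this section is thus an extension of the unit object $\mathbf 1$ by $\cg^*[1]$. Let
$$a:\mathbf 1\to\cg^*[2]$$
be the corresponding morphism in $\Sph^\spec_{\cG,X}$. We compute how it acts on the spectral side.

\sssec{}

Let $\pi:\LS_\cG\times X_\dR\to\LS_\cG$ be the projection, and let $\cg_\sigma$ be the adjoint bundle of the universal local system. The tangent complex of
$\LS_\cG$ is $\pi_*(\cg_\sigma)[1]$. By Verdier duality on $X$, we have $T^*=\pi_*(\cg^*_\sigma)[1]$.

The category $\Sph^\spec_{\cG,X}$ acts by pull-push along the global Hecke stack, which is a base change of the local one. Over $x\in X$, it is the fiber square of the restriction map
$\LS_\cG\to\LS_\cG(X-x)$. The first neighborhood of its unit section is a square-zero extension of $\LS_\cG\times X_\dR$ by $\cg_\sigma^*[1]$. The two projections
split this extension, and they differ by a derivation
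$$d:\pi^*T^*\to\cg^*_\sigma[1].$$
By the definition of the Atiyah class, $a$ acts on $\pi^*\CK$ as $(d\otimes\id)\circ\pi^*(\at_\CK)$.

\sssec{}

The dual of $d$ is the map from the relative tangent complex of $\LS_\cG\to\LS_\cG(X-x)$ to the tangent complex of $\LS_\cG$. This is the natural map
from the cohomology of $\cg_\sigma[1]$ with supports at the moving point $x$ to its cohomology on $X$; cf.\ \cite{Ro}.
Its Verdier dual is restriction to $x$. In other words, $d$ is the counit $\pi^*\pi_*(\cg_\sigma^*[1])\to\cg^*_\sigma[1]$.

Therefore the adjunction $(\pi^*,\pi_*)$ turns the action of $a$ on $\pi^*\CK$ into $\at_\CK$.

\sssec{}

Now let $a$ act on $\CF\boxtimes\CO_{X_\dR}\in\bD_G\otimes\Dmod(X)$, and apply the same adjunction. We obtain a map $a_\CF$ from $\CF$ to
$\pi_*(\cg_\sigma^*)[2]\star\CF=T^*[1]\star\CF$. By \ref{sss:Sat}, its image under $\Lc$ is the Atiyah class. \qed

\section{Cuspidal objects avoid the reducible locus}\label{s:cusp}

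\ssec{Statement of the result}

\begin{thm}\label{t:cusp}
An object of $\bD_G$ lies in $\bD_{G,\Eis}$ if and only if it is supported on $\LS_\cG^\red$.
\end{thm}

We obtain it by combining two propositions.

\begin{prop}\label{p:split}
If $\sigma\in\LS_\cG(k)$ is induced from a proper Levi subgroup $\cM$, then the fiber of $\CA_\cusp$ at $\sigma$ is zero.
\end{prop}

\begin{prop}\label{p:ss}
Suppose that $\sigma\in\LS_\cG(k)$ is the eigenvalue of a non-zero cuspidal Hecke eigensheaf. Then the local system $V_\sigma$ is semisimple for
every finite-dimensional representation $V$ of $\cG$.
\end{prop}

\sssec{Proof of Theorem \ref{t:cusp}}

One implication is Theorem \ref{t:Eis}(b). For the other, apply the projection to $\bD_{G,\cusp}$. We must show that a cuspidal object $\CF$ supported on $\LS_\cG^\red$ is zero.

Suppose it is not. By \ref{sss:FR}(a), the sheaf $\Lc(\CF)$ has a non-zero fiber at some geometric point $\sigma$ of $\LS_\cG^\red$. All our constructions commute with extension of
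the ground field, so we may take $\sigma$ to be a $k$-point. The object $\sigma_*(k)\star\CF$ is a cuspidal eigensheaf with eigenvalue $\sigma$. It is non-zero, since its image under $\Lc$ is.

By Proposition \ref{p:ss}, the differential Galois group of $\sigma$ is reductive. It lies in a proper parabolic, and hence in a Levi subgroup of that parabolic.
By Proposition \ref{p:split}, the fiber of $\CA_\cusp$ at $\sigma$ is zero.

On the other hand, $\CK\mapsto\CK\star\CW_\cusp$ is left adjoint to the restriction of $\Lc$ to $\bD_{G,\cusp}$. So $\Lc(\CF)$ is a retract of $\Lc(\CF)\otimes\CA_\cusp$, and its fiber at $\sigma$ is zero too.
This is a contradiction. \qed

\ssec{Proof of Proposition \ref{p:split}}

\sssec{}

By \ref{sss:FR}(a), the objects $\CK\star\CW_\cusp$ with $\CK$ perfect are compact generators of $\bD_{G,\cusp}$. The cuspidal projection of $\CC_0$ is compact in $\bD_{G,\cusp}$.
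So it lies in the thick subcategory generated by $\CK_0\star\CW_\cusp$ for a single perfect complex $\CK_0$.

Let $\CF$ be a cuspidal object on the neutral component, with $\Hom(\CK_0,\Lc(\CF))=0$. Then $\CF$ is right orthogonal to all the objects \eqref{e:gen}, and hence $\CF=0$.

\sssec{}

Consider the map $i:\on{pt}/Z_\cM\to\LS_\cG$ defined by $\sigma$. It is affine, because $\LS_\cG$ has affine diagonal and $Z_\cM$ is a reductive subgroup of $\on{Aut}(\sigma)$.

The torus $Z_\cM^0$ has finitely many weights on $i^*\CK_0$, while $Z_\cM/Z_\cG$ has positive dimension. Choose a character $\chi$ of $Z_\cM/Z_\cG$ whose restriction to $Z_\cM^0$ is none of these weights.
The object $\CF:=i_*(\chi)\star\CW_\cusp$ is cuspidal, it lies on the neutral component, and
$$\Hom(\CK_0,\Lc(\CF))=\Hom(i^*\CK_0,\chi\otimes i^*\CA_\cusp).$$
This vanishes, since $Z^0_\cM$ acts trivially on $i^*\CA_\cusp$ by Theorem \ref{t:at}. So $\CF=0$, and thus $i_*(\chi\otimes i^*\CA_\cusp)=0$.
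As $i$ is affine, $i^*\CA_\cusp=0$. \qed

\ssec{Proof of Proposition \ref{p:ss}}

\sssec{}

Let $\bD_{G,\Nilp}\subset\bD_G$ consist of the objects with singular support in the global nilpotent cone. Their cohomologies are ind-holonomic.
Let $H_V:\bD_G\to\bD_G\otimes\Dmod(X)$ be the Hecke functor. We use the following results.

\begin{itemize}
\item[(a)] The category $\bD_{G,\Nilp}$ contains all Hecke eigensheaves, and it is generated by objects that are compact in $\bD_G$. For $\CG\in\bD_{G,\Nilp}$, the object $H_V(\CG)$ lies in the tensor
product of $\bD_{G,\Nilp}$ with the category of lisse D-modules on $X$. See \cite[Sects.~14, 16 and 20]{AGKRRV}.

\item[(b)] The direct image of a semisimple holonomic D-module along a projective morphism has semisimple cohomologies and satisfies the relative hard Lefschetz theorem \cite{Mo}.
Hence it is the direct sum of its shifted cohomologies.

\item[(c)] Cuspidal objects are $*$-extended from an open substack $U\subset\Bun_G$ that meets each component in a quasi-compact substack \cite[Sect.~1.4]{DG3}.
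\end{itemize}

\sssec{}

Let $\CF$ be the eigensheaf. By (a), it receives a non-zero map from a compact object $\CG'\in\bD_{G,\Nilp}$. The restriction of $\CG'$ to $U$ has finite length.
So by (c), there is an irreducible subquotient $\CG$ of a cohomology of $\CG'$ and a non-zero map $\varphi:\CG\to\CF[r]$. Shifting $\CF$, we assume that $r=0$.

By (b), the restriction of $H_V(\CG)$ to $U\times X$ is a finite sum of shifted irreducible D-modules. By (a), these have the form $\CG_j\boxtimes E_j$, where each $E_j$ is an irreducible local system on $X$.

\sssec{}

Fix $x\in X$. Let $\xi$ be a functional on $V_{\sigma,x}$ that kills the fiber of the socle of $V_\sigma$. We must show that $\xi=0$. Consider the composition
\begin{equation}\label{e:xi}
H_{V,x}(\CG)\xrightarrow{H_{V,x}(\varphi)}H_{V,x}(\CF)=\CF\otimes V_{\sigma,x}\xrightarrow{\id\otimes\xi}\CF.
\end{equation}

Over $U\times X$, the $j$-th component of $H_V(\varphi)$ is a class in $\on{Ext}^\bullet(\CG_j,\CF)\otimes\on{Ext}^\bullet(E_j,V_\sigma)$. Passing to the fiber at $x$ kills
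$\on{Ext}^{>0}(E_j,V_\sigma)$, and every homomorphism $E_j\to V_\sigma$ lands in the socle. So \eqref{e:xi} vanishes over $U$. By (c), it vanishes.

However, under the adjunction between $H_{V,x}$ and $H_{V^*,x}$, the map \eqref{e:xi} corresponds to $\varphi\otimes\xi:\CG\to\CF\otimes V^*_{\sigma,x}$. Hence $\xi=0$. \qed

\section{Maps to Eisenstein series of large degree}\label{s:deep}

From now on we assume that $\BL_M$ is an equivalence for every proper Levi subgroup $M$. In this section, $P$ and $Q$ are maximal parabolics, with Levi quotients $M$ and $M'$.

\ssec{Statement of the result}

\begin{thm}\label{t:deep}
There is a constant $c\geq c_0+2$ with the following property. Let $\lambda$ be admissible and at least $c$ on every simple root. Let $\CG\in\bD_G^{\leq\lambda}$, and let $\CF\in\bD_M$ have degree
$\geq\langle\lambda,\com_P\rangle$. Then the map
\begin{equation}\label{e:deep}
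\Hom(\CG,\Eis_P\CF)\to\Hom(\BL_G\CG,\BL_G\Eis_P\CF)
\end{equation}
is an isomorphism.
\end{thm}

We will check this on the objects \eqref{e:gen}. The next two subsections deal with the spectral side for each of the two kinds.

\ssec{The Bruhat filtration}

Let $w$ run over the shortest representatives of $W_{M'}\backslash W/W_M$. The weight $w\com_P$ is dominant for $M'$. It is a rational character of the parabolic
$Q_w:=M'\cap wPw^{-1}$ of $M'$, whose Levi quotient is $M_w:=M'\cap wMw^{-1}$.

\begin{lem}\label{l:Bruhat}
There is a constant $c'$ with the following property. For $\CF\in\bI_M$ of degree $\geq n$, the object $\CT_Q^\spec\Eis_P^\spec\CF$ has a finite filtration with subquotients $T_w(\CF)$, such that:

\noindent{\em(a)} $T_w(\CF)$ lies in the subcategory generated by the objects $\Eis^\spec_{Q_w}\CF'$, where $\CF'\in\bI_{M_w}$ has $w\com_P$-degree $\geq n-c'$.

\noindent{\em(b)} If $Q=P$, then $T_1(\CF)$ is the first step of the filtration. The unit of the adjunction factors through a map $\CF\to T_1(\CF)$, whose cone has degree $>n$.
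\end{lem}

\begin{proof}
By base change, we must $!$-pull $q^*\CF$ to $\LS_\cQ\times_{\LS_\cG}\LS_\cP$ and push it forward to $\LS_{\cM'}$. The relative position of two horizontal reductions is constant along $X$.
So this fiber product is stratified by the stacks $\LS_{\sH_w}$, where $\sH_w=\cQ\cap w\cP w^{-1}$. The normal complex $\on{Norm}_w$ of such a stratum is the de Rham cohomology of the local
system associated with $\cg/(\check{\mathfrak q}+w\check{\mathfrak p})$.

Let $T_w(\CF)$ be the contribution of the local cohomology along $\LS_{\sH_w}$. It has an exhaustive increasing filtration by infinitesimal neighborhoods \cite[Chapter 9]{GaRo}.
The $j$-th subquotient is obtained by $!$-pulling $q^*\CF$ to $\LS_{\sH_w}$, tensoring with $\on{Sym}^j(\on{Norm}_w)$, and pushing forward.

If $Q=P$ and $w=1$, the stratum is the diagonal, and the subquotients are $q_*\on{Sym}^j(\on{Norm}_1)\otimes\CF$. The first factor has positive degree for $j>0$, and it equals $\CR$ for $j=0$. This proves (b).

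For (a), let $\cP_w=w\cM w^{-1}\cap\cQ$. Both projections from $\LS_{\sH_w}$ factor through the quasi-smooth map
$$h:\LS_{\sH_w}\to\LS_{\cQ_w}\underset{\LS_{\cM_w}}\times\LS_{\cP_w}.$$
By the projection formula, we can perform the pull-push on the target of $h$, with the kernel $h_*(\CL\otimes\on{Sym}^j(\on{Norm}_w))$. Here $\CL$ is the relative dualizing line bundle of $h$.

The cocharacter $w\com_P$ has non-negative weights on the Lie algebra of $\sH_w$, and negative weights on $\cg/(\check{\mathfrak q}+w\check{\mathfrak p})$. So the direct image of the kernel to $\LS_{\cM_w}$ has
$w\com_P$-degree bounded below, independently of $j$. By \ref{sss:bar}, the kernel is a colimit of pullbacks of sheaves $\CE$ on $\LS_{\cM_w}$ that obey the same bound.

For such a pullback, base change gives the functor $\Eis^\spec_{Q_w}(\CE\otimes\CT^\spec_{P_w}(-))$, up to twists by fixed graded line bundles, which account for the difference between $*$- and $!$-pullbacks.
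Finally, $\CT^\spec_{P_w}$ preserves the $w\com_P$-degree, since $w\com_P$ is central in $w\cM w^{-1}$.
\end{proof}

\begin{cor}\label{c:Bruhat}
There is a constant $c_1\geq0$ with the following property. Let $\CF\in\bD_M$ have degree $\geq n$, and let $\CF_1\in\bD_{M'}^{\leq\lambda}$. If $\langle\lambda,w\com_P\rangle<n-c_1$, then
$$\Hom(\BL'_{M'}\CF_1,T_w(\BL'_M\CF))=0.$$
\end{cor}

\begin{proof}
We may assume that $\CF_1$ is compact. Apply Lemma \ref{l:Bruhat}(a), Theorem \ref{t:Eis}(a) for the group $M'$, and the equivalences $\BL_{M'}$ and $\BL_{M_w}$.
They reduce us to showing that $\Hom(\CF_1,\Eis_{Q_w}\CF')=0$ for $\CF'\in\bD_{M_w}$ of $w\com_P$-degree $\geq n-c_1$. Here $c_1$ absorbs $c'$ and the fixed translations.
By \ref{sss:HN}(a), the object $\Eis_{Q_w}\CF'$ vanishes on $\Bun_{M'}^{\leq\lambda}$.
\end{proof}

\ssec{The bounded part of \texorpdfstring{$\Bun_G$}{BunG}}

\sssec{}\label{sss:thick}

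The perfect complex $p^*\CN$ has full support, and $q_*$ is conservative. So the objects $p^*\CN\otimes q^*\CE$, with $\CE$ perfect on $\LS_\cM$, generate $\QCoh(\LS_\cP)$.
Hence $\CO_{\LS_\cP}$ lies in the thick subcategory that they generate.

\begin{lem}\label{l:window}
For every compact $\CC\in\bD_G$, there is an $n_0$ such that $\Hom(\BL_G\CC,\Eis_P^\spec\CF)=0$ for all $\CF\in\bI_M$ of degree $\geq n_0$.
\end{lem}

\begin{proof}
For $\CC=\Eis_Q\CF_1$ with $\CF_1$ compact, this follows from Theorem \ref{t:Eis}(a) and Corollary \ref{c:Bruhat}. So it holds for all compact objects of $\bD_{G,\Eis}$.

Now let $\CC$ be arbitrary. By Theorem \ref{t:cusp}, the compact object $\CN^\vee\star\CC$ lies in $\bD_{G,\Eis}$. Consider the perfect complexes $\CK$ on $\LS_\cP$ for which
$\Hom(\BL_G\CC,p_*(\CK\otimes q^*\CF))$ vanishes for all $\CF$ of sufficiently large degree. They form a thick subcategory. By the case of $\CN^\vee\star\CC$, it contains every $p^*\CN\otimes q^*\CE$.
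By \ref{sss:thick}, it contains $\CO$.
\end{proof}

\ssec{Proof of Theorem \ref{t:deep}}

\sssec{}

Put $n=\langle\lambda,\com_P\rangle$. Fix an integer $r>mc_1$, and let $\lambda^{(j)}=\lambda-j\alpha_P/m$ for $0\leq j\leq r$. If $c$ is large, each $\lambda^{(j)}$ can be lowered at $P$ and satisfies
$\langle\lambda^{(j)},\cal_P\rangle>c_1$.

Apply Lemma \ref{l:peel}(c) $r$ times at $P$, and then apply \ref{sss:C0} to $\lambda^{(r)}$. It remains to treat three kinds of objects $\CG$.

\sssec{}

Let $\CG=\Eis_P\CF_1$, where $\CF_1\in\bD_M^{\leq\lambda^{(j)}}$ and $j<r$. By Lemma \ref{l:peel}(b), the complex $\Hom(\CF_1,\CF)$ maps isomorphically to the source of \eqref{e:deep}.
We must show that it also maps isomorphically to the target, which is
$$\Hom(\BL'_M\CF_1,\CT_P^\spec\Eis_P^\spec\BL'_M\CF).$$

For $w\neq1$, the weight $\com_P-w\com_P-\cal_P$ is a sum of positive roots. So
$$\langle\lambda^{(j)},w\com_P\rangle\leq n-\langle\lambda^{(j)},\cal_P\rangle<n-c_1,$$
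and $T_w$ contributes nothing, by Corollary \ref{c:Bruhat}. Since $\CF_1$ has degree $\leq n$, Lemma \ref{l:Bruhat}(b) identifies the contribution of $T_1$ with
$\Hom(\BL'_M\CF_1,\BL'_M\CF)=\Hom(\CF_1,\CF)$.

\sssec{}

Let $\CG=\Eis_Q\CF_1$, where $\CF_1\in\bD_{M'}^{\leq\lambda'}$ and $\lambda'\leq\lambda^{(r)}$ is as in \eqref{e:gen}. For every $w$ we have
$$\langle\lambda',w\com_P\rangle\leq\langle\lambda',\com_P\rangle\leq n-r/m<n-c_1.$$
So the source of \eqref{e:deep} vanishes by Lemma \ref{l:peel}(a,b), and the target vanishes by Corollary \ref{c:Bruhat}.

\sssec{}

Let $\CG=\CC_0$. The number $n$ tends to infinity with $c$. So for large $c$, the source of \eqref{e:deep} vanishes by Lemma \ref{l:peel}(a), and the target vanishes by Lemma \ref{l:window}. \qed

\section{Proof of the main theorem}\label{s:end}

By Theorem \ref{t:Eis}(a) and \ref{sss:AG}, the functor $\BL_G$ takes $\bD_{G,\Eis}$ to $\bI_{G,\red}$. It sends compact objects of $\bD_{G,\Eis}$ to compact objects, and their images generate $\bI_{G,\red}$.
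In this section we prove that it is fully faithful there, and we construct the left adjoint.

\ssec{The unit along the reducible locus}

Let $\ol\CA$ be the cone of the unit $\CO\to\CA$.

\begin{prop}\label{p:unit}
We have $\CK\otimes\ol\CA=0$ for every $\CK\in\QCoh(\LS_\cG)$ supported on $\LS_\cG^\red$.
\end{prop}

The rest of this subsection proves the proposition.

\sssec{}

By Theorem \ref{t:cusp}, $\CN\star\CW$ is a compact object of $\bD_{G,\Eis}$. So its image under $\BL_G$ is compact, and $\CN\otimes\CA$ is perfect by \eqref{e:temp}.
Hence $\CN\otimes\ol\CA$ is perfect. By \ref{sss:thick}, so is $p^*\ol\CA$ for every maximal $P$.

It suffices to show that $\CN\otimes\ol\CA=0$. Its support is closed, and every reducible local system specializes to one induced from a maximal Levi subgroup.
So it suffices to show that
$$\ol\CA_M:=s^*p^*\ol\CA$$
vanishes for every maximal $P$. By Theorem \ref{t:at}, this perfect complex has degree $0$.

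\sssec{}

Let $\mu$ be a large multiple of the sum of the positive coroots. The irreducible representation of $\cG$ with highest weight $\mu$ is self-dual and trivial on $Z_\cG$. Evaluating it at a point of $X$ gives a vector
bundle $\CV$ on $\LS_\cG$. The top degree occurring in $s^*p^*\CV$ is $n_P:=\langle\mu,\com_P\rangle$.

The functor $\BL'_M$ lowers degrees by a constant $d_P$. Put $\lambda:=\mu+\sum_Pd_P\alpha_P$, so that $\BL'_M$ matches the degree $\langle\lambda,\com_P\rangle$ with the degree $n_P$.
For large $\mu$, the coweight $\lambda$ satisfies the hypothesis of Theorem \ref{t:deep}.

\sssec{}

We claim that $\CG:=\CV\star\CW$ lies in $\bD_G^{\leq\lambda}$. For any $P$, and any $\CF\in\bD_M$ of degree $>\langle\lambda,\com_P\rangle$, we have
\begin{equation}\label{e:van}
\Hom(\CG,\Eis_P\CF)=\Hom(p^*\CV,q^*\Psi\BL'_M\CF)=0,
\end{equation}
because $p^*\CV$ is filtered by pullbacks of bundles of degree $\leq n_P$.

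Being compact, $\CG$ lies in $\bD_G^{\leq\lambda'}$ for some admissible $\lambda'\geq\lambda$. Choose $\lambda'$ minimal, and suppose that $\lambda'\neq\lambda$. Since $\lambda'-\lambda$ has positive norm, there is a $P$ with
$\langle\lambda'-\lambda,\com_P\rangle>0$ and $\langle\lambda'-\lambda,\cal_P\rangle>0$. Then $\lambda'$ can be lowered at $P$. Take the triangle $\CG'\to\CG\to\Eis_P\CF_1$ of Lemma \ref{l:peel}(c).
Points (a) and (b) of that lemma give
$$\Hom(\CF_1,\CF_1)\simeq\Hom(\CG,\Eis_P\CF_1),$$
which vanishes by \eqref{e:van}. So $\CF_1=0$, contradicting the minimality of $\lambda'$.

\sssec{}

Let $\CF\in\bD_M$ have degree $\geq\langle\lambda,\com_P\rangle$. By \eqref{e:temp}, the adjunction isomorphism factors as
$$\Hom(\CG,\Eis_P\CF)\to\Hom(\CV\otimes\CA,\Lc\Eis_P\CF)\to\Hom(\CV,\Lc\Eis_P\CF).$$
The first arrow is an isomorphism by Theorem \ref{t:deep}. Hence so is the second. This means that
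$$\Hom(p^*(\CV\otimes\ol\CA),q^*\CE)=0$$
for all $\CE\in\QCoh(\LS_\cM)$ of degree $\geq n_P$.

The first argument is compact, so by \ref{sss:bar} we may replace $q^*\CE$ with $s_*\CE$. Thus $s^*p^*\CV\otimes\ol\CA_M$ has no component of degree $n_P$. As $\ol\CA_M$ has degree $0$, this component is
the tensor product of $\ol\CA_M$ with a vector bundle of positive rank. So $\ol\CA_M=0$. \qed

\ssec{Proof of Theorem \ref{t:main}}

\sssec{}

Let $\CC$ and $\CC'$ be compact objects of $\bD_{G,\Eis}$. By Proposition \ref{p:unit}, the counit $\Lc(\CC)\star\CW\to\CC$ becomes an isomorphism after applying $\Lc$.
By \ref{sss:FR}(b), it becomes one after applying $\bu^R$. Its source is tempered. Using \ref{sss:FR}(c), we get
$$\Hom(\CC,\CC')\simeq\Hom(\bu^R\CC,\bu^R\CC')\simeq\Hom(\Lc(\CC)\star\CW,\CC')\simeq\Hom(\Lc\CC,\Lc\CC'),$$
and the composite is the map induced by $\Lc$. The last term equals $\Hom(\BL_G\CC,\BL_G\CC')$, because both objects are bounded below.

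So $\BL_G:\bD_{G,\Eis}\to\bI_{G,\red}$ is fully faithful on compact objects, and it takes them to a set of compact generators. It is therefore an equivalence.

\sssec{}

Let $\CC\in\bD_{G,\Eis}$ and $\CG\in\bD_G$ be arbitrary. We claim that the map
\begin{equation}\label{e:adj}
\Hom(\CC,\CG)\to\Hom(\BL_G\CC,\BL_G\CG)
\end{equation}
is an isomorphism. For $\jmath_*\CO\star\CG$ in place of $\CG$, both sides vanish. The fiber of $\CG\to\jmath_*\CO\star\CG$ lies in $\bD_{G,\Eis}$ by Theorem \ref{t:cusp}, and there the claim has just been proved.

Thus the left adjoint of $\BL_G$ is defined on $\bI_{G,\red}$, where it is inverse to our equivalence. It is also defined on the image of $\Xi$, by \ref{sss:L}. These two subcategories generate $\bI_G$, so it is defined everywhere. \qed

\sssec{}

Taking $\CC=\Eis_P\CF$ in \eqref{e:adj}, we recover \cite[Theorem 15.1.2]{GLC3}:

\begin{cor}\label{c:CT}
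Under the hypothesis of Theorem \ref{t:main}, for every proper parabolic $P$ the natural transformation $\BL'_M\circ\CT_P\to\CT_P^\spec\circ\BL_G$, obtained by adjunction from Theorem \ref{t:Eis}(a), is an isomorphism.
\end{cor}

\begin{thebibliography}{AGKRRV}

\bibitem[AG]{AG} D.~Arinkin and D.~Gaitsgory, {\it Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. {\bf 21} (2015), 1--199.

\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, {\it The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, {\it Chiral algebras}, AMS Colloquium Publications {\bf 51} (2004).

\bibitem[Be]{Be} D.~Beraldo, {\it Sheaves of categories with local actions of Hochschild cochains}, Compositio Math. {\bf 155} (2019).

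\bibitem[BFGM]{BFGM} A.~Braverman, M.~Finkelberg, D.~Gaitsgory and I.~Mirkovi\'c, {\it Intersection cohomology of Drinfeld's compactifications}, Selecta Math. {\bf 8} (2002), 381--418.

\bibitem[BK]{BK} A.~Bertoloni Meli and T.~Koshikawa, {\it Cuspidal sheaves on the stack of L-parameters}, arXiv:2611.00220.

\bibitem[DG1]{DG1} V.~Drinfeld and D.~Gaitsgory, {\it On some finiteness questions for algebraic stacks}, GAFA {\bf 23} (2013), 149--294.

\bibitem[DG2]{DG2} V.~Drinfeld and D.~Gaitsgory, {\it Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Cambridge J. Math. {\bf 3} (2015), 19--125.

\bibitem[DG3]{DG3} V.~Drinfeld and D.~Gaitsgory, {\it Geometric constant term functor(s)}, Selecta Math. {\bf 22} (2016), 1881--1951.

\bibitem[FH]{FH} J.~F\ae rgeman and A.~Hayash, {\it Parabolic geometric Eisenstein series and constant term functors}, arXiv:2507.13930.

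\bibitem[FR]{FR} J.~F\ae rgeman and S.~Raskin, {\it Non-vanishing of geometric Whittaker coefficients for reductive groups}, arXiv:2207.02955.

\bibitem[GaRo]{GaRo} D.~Gaitsgory and N.~Rozenblyum, {\it A study in derived algebraic geometry, Vol.~2}, Mathematical Surveys and Monographs {\bf 221}, AMS (2017).

\bibitem[GLC1]{GLC1} D.~Gaitsgory and S.~Raskin, {\it Proof of the geometric Langlands conjecture I: construction of the functor}, arXiv:2405.03599.

\bibitem[GLC2]{GLC2} D.~Arinkin, D.~Beraldo, J.~Campbell, L.~Chen, J.~F\ae rgeman, D.~Gaitsgory, K.~Lin, S.~Raskin and N.~Rozenblyum, {\it Proof of the geometric Langlands conjecture II: Kac-Moody localization and the FLE}, arXiv:2405.03648.

\bibitem[GLC3]{GLC3} J.~Campbell, L.~Chen, D.~Gaitsgory and S.~Raskin, with an appendix also by J.~F\ae rgeman, K.~Lin and N.~Rozenblyum, {\it Proof of the geometric Langlands conjecture III: compatibility with parabolic induction}, arXiv:2409.07051.

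\bibitem[GLC4]{GLC4} D.~Arinkin, D.~Beraldo, L.~Chen, J.~F\ae rgeman, D.~Gaitsgory, K.~Lin, S.~Raskin and N.~Rozenblyum, {\it Proof of the geometric Langlands conjecture IV: ambidexterity}, arXiv:2409.08670.

\bibitem[Lin]{Lin} K.~Lin, {\it Poincar\'e series and miraculous duality}, arXiv:2211.05282.

\bibitem[Mo]{Mo} T.~Mochizuki, {\it Wild harmonic bundles and wild pure twistor D-modules}, Ast\'erisque {\bf 340} (2011).

\bibitem[Ra]{Ra} S.~Raskin, {\it Chiral principal series categories I: finite dimensional calculations}, Adv. Math. {\bf 388} (2021).

\bibitem[Ro]{Ro} N.~Rozenblyum, {\it Connections on moduli spaces and infinitesimal Hecke modifications}, arXiv:2108.07745.

\bibitem[Ta]{Ta} J.~Taylor, {\it Whittaker coefficients of geometric Eisenstein series}, arXiv:2210.04420.

\end{thebibliography}

\end{document}
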